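\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof that anarchy is free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network creation game of Fabrikant et al., each of $n$ agents buys
edges at price $\alpha$ and also pays the sum of its distances to the other
agents. Graham, Hamilton, Levavi and Loh proved that the price of anarchy
tends to 1 for every fixed non-integral $\alpha>2$, and stays away from 1 for
every fixed integer $\alpha\ge2$. We give a short proof, with a better error
term. A weighted average of the conditions for buying one edge shows that an
equilibrium with few edges is nearly optimal, and a single deviation shows
that there are few edges when $\alpha$ is not an integer. For integral
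$\alpha$, we correct an arithmetical slip in the arXiv statement of their
theorem, and show that the corrected bound $\frac32-\frac3{4\alpha}$ is the
exact limit.
\end{abstract}

\section{Introduction}

Large communication networks are often built by many independent parties,
each of which weighs the price of its own links against the quality of its
own connections. Fabrikant et al.\ \cite{FLMPS} proposed the following game
to measure what is lost when nobody coordinates them. The agents are the $n$
vertices of a graph. Agent $v$ chooses a set $S_v$ of other vertices and buys
an edge to each. All edges are undirected and open to everyone, and $v$ pays
\[
  \alpha|S_v|+\sum_x d(v,x)\,,
\]
where $d$ is distance in the resulting graph (infinite between components).
The \emph{social cost} $C$ is the sum of these payments. A choice of
strategies is a \emph{Nash equilibrium} if no agent can pay strictly less by
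altering its own set. The \emph{price of anarchy} \cite{KP} is the largest
social cost of an equilibrium, divided by the least social cost of any choice
of strategies.

\subsection{Previous work}

Fabrikant et al.\ showed that the star is socially optimal for $\alpha\ge2$.
Much of the later work has sought constant bounds on the price of anarchy.
Albers et al.\ \cite{AEEMR} obtained them for $\alpha=O(\sqrt n)$ and for
$\alpha\ge12n\lceil\log_2n\rceil$, Demaine et al.\ \cite{DHMZ} for
$\alpha=O(n^{1-\epsilon})$, and \`Alvarez and Messegu\'e \cite{AM19} for
$\alpha>(1+\epsilon)n$.

Graham, Hamilton, Levavi and Loh \cite{GHLL} found that much more is true for
fixed $\alpha$. For non-integral $\alpha>2$ and $n>\alpha^3$, they bounded
the price of anarchy by
\[
  1+\frac{150\alpha^6}{(\alpha-\lfloor\alpha\rfloor)^2}\sqrt{\frac{\log n}{n}}\,,
\]
where the logarithm is natural. Their proof, the only one we know of, has
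seven lemmas. It bounds the diameter by 4, counts five kinds of short paths
between distance layers, and estimates the social cost separately for large
and small minimum degree. For integral $\alpha\ge2$, they used an equilibrium
from \cite{AEEMR}, a clique with pendant leaves, to bound the price of
anarchy away from 1.

\subsection{Our contribution}

We prove their theorem in the following sharper form, assuming no earlier
results.

\begin{theorem}\label{thm:main}
If $\alpha>2$ is not an integer and $n\ge5$ (in particular, if
$n>\alpha^3$), then the price of anarchy is at most
\[
  1+\frac{4\alpha^3}{\alpha-\lfloor\alpha\rfloor}\sqrt{\frac{\log n}{n}}\,.
\]
If $\alpha\ge2$ is a fixed integer, then the price of anarchy is
\[
  \frac32-\frac3{4\alpha}+o(1)\,.
\]
This ratio is attained by an arbitrarily oriented clique in which every
vertex also buys edges to $\alpha-1$ leaves of its own, with a small
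adjustment when $\alpha$ does not divide $n$.
\end{theorem}

The first part implies the upper bound of \cite{GHLL}. The second part
differs from the lower bound printed in the arXiv version of that paper,
which has an additional term $+1/\alpha^2$. That term comes from expanding
$(1-\frac1\alpha)(3-\frac1\alpha)$ with $3/\alpha^2$ in place of
$1/\alpha^2$. The printed bound cannot be proved by any construction:
Theorem~\ref{thm:main} shows that it is false for every integer
$\alpha\ge2$. (We have not checked whether the slip survives in the journal
version.) The matching upper bound, Lemma~\ref{lem:tight}, is included to
settle this point, and is not needed to recover the results of \cite{GHLL}.

Two changes shorten the proof. First, we keep the exact gain from buying an
edge and average it with degrees as weights. This one computation replaces
both the diameter bound and the five-case path count. Second, we run the
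edge-exchange argument from a \emph{set} of roots. It then applies to every
agent and to every minimum degree at once, and no distance layer needs
separate treatment.

Several ingredients are borrowed. The lower bound on balls of radius two, the
idea of counting short paths out of distant vertices, the exchange of many
edges for edges to a small neighborhood, and the use of random sampling at
degree $\sqrt{n\log n}$ all come from \cite[Lemmas 2.2 and 2.4--2.6]{GHLL}.
Letting an agent keep only its edges in a shortest-path tree and connect to
the root is a device of Albers et al.\ \cite{AEEMR}. Sums of edge-buying
inequalities over many targets appear in \cite{AM20}, and
Lemma~\ref{lem:roots} is the textbook argument for dominating sets \cite{AS}.

\section{Proof for non-integral $\boldsymbol{\alpha}$}

Let $\alpha\ge2$, $k=\lfloor\alpha\rfloor$ and
$t=\lceil\sqrt{n\log n}\,\rceil$. Write $z_+=\max(z,0)$, write $u\sim x$ for
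adjacency, and let $N[v]$ consist of $v$ and its neighbors. In an equilibrium
or an optimum, the graph is connected and no edge is bought twice. Any such
graph, with $m$ edges, has social cost
\begin{equation}\label{eq:cost}
  C=2n(n-1)+(\alpha-2)m+\sum_vE(v)\,,
  \qquad\text{where}\quad E(v)=\sum_x\bigl(d(v,x)-2\bigr)_+\,.
\end{equation}
In particular, the optimum is at least $2n(n-1)$.

Now fix an equilibrium. If $v$ buys an extra edge to $u$, its distance to $x$
becomes the smaller of $d(v,x)$ and $1+d(u,x)$. Its total gain is an integer,
and cannot exceed $\alpha$. Hence
\begin{equation}\label{eq:buy}
  \sum_x\bigl(d(v,x)-1-d(u,x)\bigr)_+\le k\qquad\text{for all }u,v\,.
\end{equation}
(The sum is zero when $u\in N[v]$.) We first use this to bound the last term
of \eqref{eq:cost} in terms of $m$.

\begin{lemma}\label{lem:excess}
Every vertex $v$ satisfies $E(v)\le 2k^2m/(n-1)$.
\end{lemma}

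\begin{proof}
Consider any vertex $x$, and let $n_i$ be the number of vertices at distance
$i$ from it. Each $y$ with $d(x,y)\ge2$ is reached by a shortest path through
some $u$ with $d(x,u)=2$, and then $d(x,y)-1-d(u,y)=1$. By \eqref{eq:buy},
each $u$ serves at most $k$ vertices $y$, so $n-1\le n_1+kn_2$. Among the
walks of length two from $x$, exactly $n_1$ return to $x$, and at least $n_2$
end elsewhere. Thus
\begin{equation}\label{eq:ball}
  \sum_{u\sim x}\deg(u)\ \ge\ n_1+n_2\ \ge\ \frac{n-1}{k}\,.
\end{equation}
Now keep only the terms with $x\sim u$ in \eqref{eq:buy}, multiply by
$\deg(u)$, and sum over $u$:
\[
  2km\ \ge\ \sum_u\deg(u)\sum_{x\sim u}\bigl(d(v,x)-2\bigr)_+
  \ =\ \sum_x\bigl(d(v,x)-2\bigr)_+\sum_{u\sim x}\deg(u)
  \ \ge\ E(v)\,\frac{n-1}{k}\,.\qedhere
\]
\end{proof}

To bound $m$, we find a small set of roots to which any agent could connect.

\begin{lemma}\label{lem:roots}
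There is a nonempty set $R$ of at most $t$ vertices whose distance function
$\rho(x)=\min_{r\in R}d(r,x)$ satisfies
\begin{equation}\label{eq:roots}
  \sum_x\bigl(\rho(x)-d(u,x)\bigr)_+\le k\qquad\text{for all }u\,.
\end{equation}
\end{lemma}

\begin{proof}
If $|N[v]|\le t$ for some $v$, take $R=N[v]$. Then $\rho(x)=(d(v,x)-1)_+$,
and \eqref{eq:roots} is \eqref{eq:buy}. Otherwise, sample $t$ vertices
independently and uniformly. They miss a given $N[x]$ with probability less
than $(1-t/n)^t\le e^{-t^2/n}\le1/n$, so some outcome $R$ meets every $N[x]$.
Then $\rho\le1$ everywhere, and only $x=u$ can contribute to
\eqref{eq:roots}.
\end{proof}

\begin{lemma}\label{lem:edges}
If $\alpha$ is not an integer, then $m\le n+\alpha nt/(\alpha-k)$.
\end{lemma}

\begin{proof}
At each vertex outside $R$, mark one edge leading closer to $R$. Fewer than
$n$ edges are marked, and every $x$ is joined to $R$ by a marked path of
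length $\rho(x)$.

Fix an agent $w$, and let $A$ be the set of $u\in S_w$ for which $wu$ is
unmarked. Suppose that $w$ switches to
$(S_w\setminus A)\cup(R\setminus\{w\})$, saving at least $\alpha(|A|-t)$ on
edges. All marked edges survive, so its new distance to any $x$ is at most
$1+\rho(x)$. If this distance has increased, then an old shortest path from
$w$ to $x$ began with an edge $wu$, where $u\in A$. In that case the old
distance was $1+d(u,x)$, and the increase is at most $\rho(x)-d(u,x)$. By
\eqref{eq:roots}, the increases total at most $k|A|$.

The switch cannot be profitable, so $\alpha(|A|-t)\le k|A|$. Thus each agent
buys at most $\alpha t/(\alpha-k)$ unmarked edges.
\end{proof}

Let $n\ge5$. By \eqref{eq:cost}, Lemma~\ref{lem:excess} and the inequality
$\alpha-2\le\alpha^2/8$, we have $C\le2n(n-1)+3\alpha^2m$. Also
$2n(n-1)\ge\frac32n^2$ and $t+1\le2\sqrt{n\log n}$. For non-integral
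$\alpha$, Lemma~\ref{lem:edges} therefore gives
\[
  \frac{C}{2n(n-1)}\ \le\ 1+\frac{2\alpha^2m}{n^2}
  \ \le\ 1+\frac{2\alpha^3}{\alpha-k}\cdot\frac{t+1}{n}
  \ \le\ 1+\frac{4\alpha^3}{\alpha-k}\sqrt{\frac{\log n}{n}}\,.
\]
This is the first part of Theorem~\ref{thm:main}.

\section{Integral $\boldsymbol{\alpha}$}

Fix an integer $\alpha\ge2$; implicit constants may now depend on $\alpha$.
Divide the agents into groups of size $\alpha$, with at most one smaller
group left over. Each group has a \emph{center}, which buys an edge to each
of the other members, its \emph{leaves}. Join the centers in a clique. The
center of the smaller group, if there is one, buys all of its clique edges.
Every other clique edge is bought by an arbitrary one of its endpoints.

\begin{lemma}\label{lem:example}
These strategies form a Nash equilibrium.
\end{lemma}

\begin{proof}
Fix an agent $w$. Split its payment among the groups, charging to a group $P$
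the edges that $w$ buys into $P$ and the distances from $w$ to $P$. We show
that no deviation lowers any of these charges. Let $c$ be the center of $P$.
If $c=w$, then every strategy of finite cost buys all the leaves of $P$, and
the charge is unchanged. Otherwise, put $s=|P\setminus\{w\}|\le\alpha$, and
consider a strategy that buys $h$ edges into $P$.

If $c$ buys an edge to $w$, the present charge is $2s-1$. After the
deviation, $w$ has at most $h+1$ neighbors in $P$, so the charge is at least
$\alpha h+2s-(h+1)\ge2s-1$.

If $c$ does not, the present charge is $3s-1$. Indeed, either $w$ is a leaf
of another group and pays $2+3(s-1)$, or $w$ is a center that buys $wc$ and
pays $\alpha+2s-1$, with $s=\alpha$. When $h=0$, the center $c$ is at
distance at least 2 and its leaves at distance at least 3, for a charge of at
least $3s-1$. When $h\ge1$, the charge is at least
$\alpha h+2s-h\ge\alpha-1+2s\ge3s-1$.
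\end{proof}

This graph has $n^2/(2\alpha^2)+O(n)$ edges. Leaves in different groups are
at distance 3, and all other distances are at most 2. By \eqref{eq:cost}, its
social cost is
\[
  \left(2+\frac{\alpha-2}{2\alpha^2}+\Bigl(1-\frac1\alpha\Bigr)^2\right)n^2+O(n)
  =\left(3-\frac3{2\alpha}\right)n^2+O(n)\,.
\]
The star costs $2n^2+O(n)$, so the price of anarchy is at least
$\frac32-\frac3{4\alpha}-O(1/n)$. This completes the proof of the theorem of
\cite{GHLL}, as corrected. It remains to show that the correction is
unavoidable.

\begin{lemma}\label{lem:tight}
Every equilibrium has social cost at most $(3-\frac3{2\alpha})n^2+O(nt)$.
\end{lemma}

\begin{proof}
Inequalities \eqref{eq:buy}--\eqref{eq:roots} hold with $k=\alpha$. Take $R$
and $\rho$ from the proof of Lemma~\ref{lem:roots}, let
$F=\{x:\rho(x)\ge2\}$, and write $|F|=(1-b)n$. The complement of $F$ is
either a ball of radius two or the whole graph, so $b\ge1/\alpha$ by
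\eqref{eq:ball}.

By \eqref{eq:roots}, every $u$ satisfies
$\sum_{x\sim u}(\rho(x)-1)_+\le\alpha$, and in particular has at most
$\alpha$ neighbors in $F$. Hence the degrees in $F$ sum to at most
$\alpha n$, and $m\le b^2n^2/2+\alpha n$. A vertex with $\rho(x)\ge3$ has all
its neighbors in $F$, so \eqref{eq:ball} gives
\[
  \frac{n-1}{\alpha}\sum_x\bigl(\rho(x)-2\bigr)_+
  \le\sum_{u\in F}\deg(u)\sum_{x\sim u}\bigl(\rho(x)-1\bigr)_+
  \le\alpha^2n\,.
\]
Therefore $\sum_x(\rho(x)-2)_+=O(1)$. We now bound $C$ in two ways.

First, no agent pays more than it would after the switch in the proof of
Lemma~\ref{lem:edges}. After that switch, it pays for its marked edges, for
at most $t$ further edges, and for distances totaling at most
$\sum_x(1+\rho(x))\le2n+|F|+O(1)$. Summing over the agents,
\begin{equation}\label{eq:first}
  C\le(3-b)n^2+O(nt)\,.
\end{equation}

Second, put $e(w,x)=(d(w,x)-1-\rho(x))_+$. Summing \eqref{eq:buy} over
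$u\in R$, with $v=w$, gives $\sum_xe(w,x)\le\alpha t$. The quantity
$(d(w,x)-2)_+$ is at most $e(w,x)$ if $x\notin F$, at most $e(x,w)$ if
$w\notin F$, and at most $1+e(w,x)+(\rho(x)-2)_+$ if both lie in $F$. Hence
$\sum_wE(w)\le|F|^2+O(nt)$. With \eqref{eq:cost} and our bound on $m$, this
gives
\begin{equation}\label{eq:second}
  C\le\left(2+\frac{(\alpha-2)b^2}{2}+(1-b)^2\right)n^2+O(nt)
   =\left(3-2b+\frac{\alpha b^2}{2}\right)n^2+O(nt)\,.
\end{equation}

If $b\ge\frac3{2\alpha}$, the lemma follows from \eqref{eq:first}. On the
remaining interval $\frac1\alpha\le b\le\frac3{2\alpha}$, the coefficient in
\eqref{eq:second} is decreasing, and at $b=\frac1\alpha$ it equals
$3-\frac3{2\alpha}$.
\end{proof}

Dividing by $2n(n-1)$ finishes the second part of Theorem~\ref{thm:main},
with error term $O(\sqrt{(\log n)/n})$.

\section{Concluding remarks}

The proof uses non-integrality only at the end of Lemma~\ref{lem:edges}. Once
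an agent is joined to the roots, each of its unmarked edges is worth at most
$\lfloor\alpha\rfloor$ but costs $\alpha$. For an integer price this margin
vanishes, and dense equilibria can survive. Graham et al.\ asked for a
convergence rate that is uniform over non-integral $\alpha$. Our bound has
one factor of $1/(\alpha-\lfloor\alpha\rfloor)$ where theirs has two, but it
does not answer that question.

\end{document}
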